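# Certified approximate singularities without the Hilbert scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantzaflaris, Mourrain and Szanto gave a numerical test certifying that Newton's method converges to an exact multiple root of a nearby polynomial system, together with its multiplicity structure. Their proof uses the integration method for inverse systems and the geometry of the punctual Hilbert scheme. We prove the same theorem, with the same equations, tests and constants, from linear algebra, Nakayama's lemma and Smale's α-theorem.

## 1. Introduction

Smale's α-theory certifies simple roots of square polynomial systems. Multiple roots are unstable under perturbation, so one certifies instead that a nearby system has one. This was done for double roots by Rump and Graillat [RG], and for general isolated singular roots by Mantzaflaris and Mourrain [MM] and by Li and Zhi [LZ]. Hauenstein, Mourrain and Szanto [HMS] constructed an overdetermined system in which a singular root, together with its multiplicity structure, is a simple solution.

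The main theorem of Mantzaflaris, Mourrain and Szanto [MMS, Theorem 6.1] concerns a square subsystem of such a system. It certifies quadratic convergence to an exact root and an exact multiplicity structure of an explicit perturbation of the input, and it bounds the perturbation.

The simplest proof I know is the original one. It has three parts:

1. **Integration of inverse systems.** This includes Proposition 2.3 and Lemma 2.5 of [MMS], which rest on [M97, Theorem 4.2], and the stopping rule of the integration method.
2. **Geometry.** Sections 3 and 4 of [MMS] place the punctual Hilbert scheme in a Grassmannian, construct an irreducible "regular component" by a fibre-dimension argument, and parametrize a dense subset of it.
3. **Numerics.** This is the α-theorem and a perturbation bound for singular values.

The extended version [MMS2] takes the same approach, according to its abstract. My detailed comparison, and all numbering, refer to the arXiv text of [MMS].

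**What is new.** The theorem is theirs. The contribution here is a proof that removes parts 1 and 2 by working only at the limit point of the iteration.

- A rank induction shows that the matrices of unknowns commute at that point. No irreducibility, density or dimension statement is used.
- These matrices define an ideal $Q$ containing the perturbed ideal $I$. One identity, (4) below, turns the remaining rank test into the equality $Q=I+\mathfrak mQ$. Nakayama's lemma then finishes the argument, without any integration theorem or order-by-order construction of an inverse system.

The short part 3 is unchanged. Section 2 states the theorem and Section 3 proves it. Section 4 checks, from the definitions in [MMS], that our statement contains theirs. No result of [MMS] is used.

**Credit.** The matrix form of the equations comes from [HMS], and their triangular structure is exploited in [MMS]. The passage from commuting matrices to ideals is classical; see [M99]. Step 3 was suggested by the duality between one integration step and multiplication of an ideal by $\mathfrak m$; see [M97] and [EHM, §2].

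We quote two standard results.

**Nakayama's lemma** [AM, Proposition 2.6]. A finitely generated module $P$ over a local ring with maximal ideal $\mathfrak m$ is zero if $\mathfrak mP=P$.

**The α-theorem** [BCSS, Chapter 8], in the form [HS, Theorem 2]. Let $F$ be a square complex polynomial system with $DF(z_0)$ invertible. Put
$$
\beta=\|DF(z_0)^{-1}F(z_0)\|,\qquad
\gamma=\sup_{j\ge2}\Big\|DF(z_0)^{-1}\frac{D^jF(z_0)}{j!}\Big\|^{1/(j-1)}.
$$
If $\beta\gamma<(13-3\sqrt{17})/4=0.1576\ldots$, then Newton's iteration from $z_0$ converges quadratically to a zero $z^*$ of $F$, and $\|z^*-z_0\|\le2\beta$.

## 2. The theorem

Let $f_1,\dots,f_N\in R=\mathbb C[x_1,\dots,x_n]$. Let $E\subset\mathbb N^n$ be a finite nonempty set closed under division: if $b\in E$ and $b_k>0$, then $b-e_k\in E$. Put
$$
r=|E|,\qquad \delta=\max_{b\in E}|b|,\qquad E_{<t}=\{b\in E:|b|<t\}.
$$
Let $(v_b)_{b\in E}$ be the standard basis of $\mathbb C^E$. The *degree* of the row of a matrix indexed by $a\in E$ is $|a|$.

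### The unknowns

The unknowns are a point $\xi\in\mathbb C^n$ and a tuple $\mu=(M_1,\dots,M_n)$ of $E\times E$ matrices satisfying
$$
(M_k)_{a,b}=0\quad\text{if }|a|\le|b|,\tag{M1}
$$
$$
M_kv_b=v_{b+e_k}\quad\text{if }b+e_k\in E.\tag{M2}
$$
The entries not prescribed by these rules are the coordinates of $\mu$.

Write $y=x-\xi$ and $B=\{y^b:b\in E\}$, and let $\langle B\rangle$ be the linear span of $B$. Define a linear map
$$
\Lambda=(\Lambda_a)_{a\in E}:R\to\mathbb C^E,\qquad
\Lambda(y^c)=M_n^{c_n}\cdots M_1^{c_1}v_0 .
$$
Every $p\in R$ has a unique expression
$$
p=p(\xi)+\sum_{k=1}^n y_k\,p^{[k]},\qquad p^{[k]}\in\mathbb C[y_1,\dots,y_k].
$$

### The test matrices

Let $\nu=(\nu^1,\dots,\nu^n)$ be a tuple of row vectors indexed by $E$ and supported on $E_{<t}$. Let $H_t(\mu)$ be the coefficient matrix of the following linear forms in $\nu$:
$$
(\nu^kM_l-\nu^lM_k)v_b\qquad(k<l,\ b\in E),\tag{H1}
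$$
$$
\nu^kv_b\qquad(b\in E,\ b+e_k\in E_{<t}).\tag{H2}
$$
It depends only on the rows of the $M_k$ of degree less than $t$. Let $K(\xi,\mu)$ be $H_{\delta+1}(\mu)$ with the $N$ additional rows
$$
\sum_k\nu^k\Lambda\big(f_i^{[k]}\big)\qquad(1\le i\le N).\tag{H3}
$$

For $a\in E$ of degree $t$, let $\mu_a$ be the tuple of the $a$-th rows of $M_1,\dots,M_n$. It is supported on $E_{<t}$ by (M1). The forms (H2) vanish on it by (M2), and the forms (H1) take the values $(M_kM_l-M_lM_k)_{a,b}$. Hence
$$
H_t(\mu)\mu_a=0\iff\text{row }a\text{ of every commutator }[M_k,M_l]\text{ is zero}.\tag{1}
$$

### Regularity

For $1\le t\le\delta$, fix a square submatrix $A_t$ of $H_t$, of size $\rho_t$. Let $X_t$ be the set of $\mu$ such that $A_1(\mu),\dots,A_t(\mu)$ are invertible and all rows of degree at most $t$ of the commutators vanish. By (M1), $X_0$ contains every $\mu$. Our regularity hypothesis is
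$$
\operatorname{rank}H_t(\mu)\le\rho_t\qquad\text{for all }\mu\in X_{t-1}\text{ and }1\le t\le\delta.\tag{R}
$$
Section 4.2 shows that the matrices $A_t$ attached in [MMS] to a regular basis satisfy (R).

### The square system

Let $G_0$ consist of the entries of $H_t(\mu)\mu_a$ in the rows selected by $A_t$, for $1\le t\le\delta$ and $|a|=t$. Entries that are identically zero are omitted. Thus $G_0$ contains only some of the commutation equations.

Let $F_0(\xi,\mu)$ be a square system consisting of $G_0$ and some of the polynomials $\Lambda_a(f_i)$. Collect the remaining ones in
$$
F_1=(\Lambda_a(f_i))_{(i,a)\in\Omega}.
$$

Vectors carry the Euclidean norm and matrices the operator norm. Fix $z_0=(\xi_0,\mu_0)$ with $DF_0(z_0)$ invertible. Let $\beta,\gamma$ be the constants of the α-theorem for $F_0$ at $z_0$, and put $\tilde\beta=2\beta$. For a matrix or vector function $P$, let $L(P)\ge0$ satisfy
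$$
\|P(z)-P(z_0)\|\le L(P)\,\|z-z_0\|\qquad\text{whenever }\|z-z_0\|\le\tilde\beta .
$$
Write $\sigma_{\min}(P)=\min_{\|w\|=1}\|Pw\|$. Conditions on an empty matrix $A_t$ are vacuous.

The *inverse system*, or multiplicity structure, of an ideal $I$ at $\xi$ is the space of linear functionals on $R$ that vanish on $I$ and on some power of $\mathfrak m=(y_1,\dots,y_n)$. Equivalently, it consists of the finite combinations of derivatives at $\xi$ that vanish on $I$.

**Theorem** ([MMS, Theorem 6.1]). *Assume* (R), *and suppose that*
$$
\tilde\beta\gamma<0.26141,\qquad
L(P)\,\tilde\beta<\sigma_{\min}(P(z_0))\quad\text{for }P=A_1,\dots,A_\delta,K.
$$
*Then Newton's iteration for $F_0$ from $z_0$ converges quadratically to a point $z^*=(\xi^*,\mu^*)$ with $\|z^*-z_0\|\le\tilde\beta$. Put $\epsilon^*=F_1(z^*)$ and*
$$
g_i=f_i-\sum_{a:\,(i,a)\in\Omega}\epsilon^*_{i,a}\,(x-\xi^*)^a .
$$
*Then $\xi^*$ is an isolated root of $g_1,\dots,g_N$ of multiplicity exactly $r$. The functionals $\Lambda_a$ defined by $z^*$ form the basis of its inverse system dual to $\{(x-\xi^*)^b:b\in E\}$. Moreover,*
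$$
\|\epsilon^*\|\le\|F_1(z_0)\|+L(F_1)\,\tilde\beta .
$$

## 3. Proof

**Step 0: the limit point.** Since $\beta\gamma<0.130705$, the α-theorem gives quadratic convergence to a zero $z^*$ of $F_0$ with $\|z^*-z_0\|\le\tilde\beta$. The bound on $\epsilon^*$ is the triangle inequality. For $P=A_1,\dots,A_\delta,K$ and every unit vector $w$,
$$
\|P(z^*)w\|\ge\sigma_{\min}(P(z_0))-L(P)\tilde\beta>0 .
$$
So at $z^*$ every $A_t$ is invertible and $K$ is injective. From now on everything is evaluated at $z^*$, and we drop the stars.

**Step 1: the matrices commute.** We show by induction that $\mu\in X_t$ for $0\le t\le\delta$. Suppose $\mu\in X_{t-1}$. Since $A_t$ is invertible, the $\rho_t$ rows of $H_t$ that it selects are independent. By (R) they span the row space of $H_t$. Since $G_0=0$, these rows annihilate every $\mu_a$ with $|a|=t$. Hence $H_t\mu_a=0$, and $\mu\in X_t$ by (1). For $t=\delta$ this says that the $M_k$ commute.

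**Step 2: the ideal $Q$.** By commutativity and (M2),
$$
\Lambda(y_kp)=M_k\Lambda(p)\quad(p\in R),\qquad \Lambda(y^b)=v_b\quad(b\in E).\tag{2}
$$
So $Q=\ker\Lambda$ is an ideal. It contains $\mathfrak m^{\delta+1}$ by (M1). Put $\operatorname{nf}(p)=\sum_{a\in E}\Lambda_a(p)\,y^a$. The second identity in (2) gives
$$
p-\operatorname{nf}(p)\in Q,\qquad R=Q\oplus\langle B\rangle.\tag{3}
$$
Since $F_0=0$, we have $\Lambda_a(f_i)=0$ for $(i,a)\notin\Omega$. Therefore $g_i=f_i-\operatorname{nf}(f_i)$, and the ideal $I=(g_1,\dots,g_N)$ lies in $Q$.

**Step 3: $Q=I+\mathfrak mQ$.** Let $\lambda$ be a linear functional on $R$ that vanishes on $I+\mathfrak mQ+\langle B\rangle$. We show that $\lambda=0$.

Define row vectors $\nu^k$ by $\nu^kv_b=\lambda(y_ky^b)$ for $b\in E$. Since $y_k(p-\operatorname{nf}(p))\in\mathfrak mQ$,
$$
\lambda(y_kp)=\lambda\big(y_k\operatorname{nf}(p)\big)=\nu^k\Lambda(p)\qquad\text{for all }p\in R.\tag{4}
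$$
Every row of $K$ vanishes on $\nu$:

- (H1): By (2) and (4), $\nu^kM_lv_b=\lambda(y_ky_ly^b)$, which is symmetric in $k$ and $l$.
- (H2): If $b+e_k\in E$, then $\nu^kv_b=\lambda(y^{b+e_k})=0$.
- (H3): By (4), $\sum_k\nu^k\Lambda(f_i^{[k]})=\lambda(f_i-f_i(\xi))$. This is zero because $f_i-f_i(\xi)\in g_i+\langle B\rangle$.

As $K$ is injective, $\nu=0$. By (4), $\lambda$ vanishes on $\mathfrak m$. It also vanishes on $1\in B$, so $\lambda=0$.

Thus $I+\mathfrak mQ+\langle B\rangle=R$. Since $I+\mathfrak mQ\subseteq Q$, the direct sum in (3) forces $I+\mathfrak mQ=Q$.

**Step 4: conclusion.** Nakayama's lemma, applied to the finitely generated $R_{\mathfrak m}$-module $(Q/I)_{\mathfrak m}$, gives $IR_{\mathfrak m}=QR_{\mathfrak m}$. Since $Q\supseteq\mathfrak m^{\delta+1}$, the local algebra $R_{\mathfrak m}/IR_{\mathfrak m}$ is $R/Q$, which has dimension $r$ by (3). So $\xi$ is an isolated root of multiplicity $r$.

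Iterating Step 3 gives $Q=I+\mathfrak m^sQ$ for every $s$, and hence $Q=I+\mathfrak m^s$ for $s>\delta$. The inverse system of $I$ at $\xi$ therefore consists of the functionals that vanish on $Q=\ker\Lambda$. It is spanned by the $\Lambda_a$, which are dual to $B$ by (2). ∎

## 4. The statement contains that of [MMS]

### 4.1. The equations and tests are the same

The parameter $\mu_{a,b+e_k}$ of [MMS] is our $(M_k)_{a,b}$. In their Section 5, equations (a) are the entries of the commutators and equations (b) are (M2).

They write $\mathbf d^c/c!$ for the functional "coefficient of $y^c$". Their truncated integral, which we denote by $T_k$, sends this functional to $\mathbf d^{c+e_k}/(c+e_k)!$ if $c_{k+1}=\dots=c_n=0$, and to zero otherwise. In other words,
$$
(T_k\lambda)(p)=\lambda\big(p^{[k]}\big).
$$
The order of the factors in our definition of $\Lambda$ gives, whether or not the matrices commute,
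$$
\Lambda(p)=p(\xi)v_0+\sum_kM_k\Lambda\big(p^{[k]}\big).
$$
So $\Lambda_0$ is evaluation at $\xi$, and $\Lambda_a=\sum_{k,b}\mu_{a,b+e_k}T_k\Lambda_b$ for $a\ne0$. This is their recursive definition of the $\Lambda_a$.

It follows that $G_0$, $F_0$ and $F_1$ are their systems, and that (H1)–(H3) are the three families of equations in their Notation 2.6. Up to zero rows, our $H_t$ and $K$ are their $H_t$ and $K_{\delta+1}$.

### 4.2. A regular basis satisfies (R)

The sizes $\rho_t$ are described in [MMS] both by elimination and geometrically. Either description gives (R), so we do not need to know that they agree.

**By elimination.** This is how the $A_t$ are defined for a regular basis (their Algorithm 2 and Definition 4.5), and how regularity is certified (their Section 6).

One builds, degree by degree, a tuple $\Phi$ of matrices whose entries are rational functions. At stage $t$ the rows of degree less than $t$ are known, and hence so is $H_t(\Phi)$. The submatrix $A_t$ is chosen with
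$$
\det A_t(\Phi)\ne0,\qquad \rho_t=\operatorname{rank}H_t(\Phi).
$$
For $|a|=t$, each entry of $\Phi_a$ outside the columns of $A_t$ is either the constant prescribed by (M2) or a new indeterminate. The other entries are found by solving $H_t(\Phi)\Phi_a=0$.

**Lemma.** *These matrices $A_t$ satisfy* (R).

*Proof.* Let $\mu\in X_{t-1}$. Give each indeterminate the value of the corresponding entry of $\mu$. We claim that, for $s=|a|<t$, the vector $\Phi_a$ is defined at this point and has value $\mu_a$.

Both vectors are zero if $s=0$. If the claim holds below degree $s$, then $H_s(\Phi)$ specializes to $H_s(\mu)$. Write the selected rows of $H_s$ as $[A_s\ \ C_s]$, and split vectors accordingly. Since $H_s(\Phi)\Phi_a=0$, $H_s(\mu)\mu_a=0$ and $A_s(\mu)$ is invertible,
$$
\Phi_a'=-A_s(\Phi)^{-1}C_s(\Phi)\,\Phi_a'',\qquad
\mu_a'=-A_s(\mu)^{-1}C_s(\mu)\,\mu_a''.
$$
By construction $\Phi_a''$ specializes to $\mu_a''$, and the claim follows.

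Hence $H_t(\mu)$ is a specialization of $H_t(\Phi)$, so its minors of size $\rho_t+1$ vanish. ∎

This completes the proof of [MMS, Theorem 6.1].

**Geometrically.** Alternatively, let $A_t$ be any square submatrix whose size $\rho_t$ is the generic, that is maximal, rank of $H_t$ on the regular component $\mathcal H^{\rm reg}_{t-1}$ (their Definitions 4.2 and 4.3).

By their Definition 3.4, $\mathcal H_0^{\rm reg}$ is the simple point, and $\mathcal H_s^{\rm reg}$ is obtained from $\mathcal H_{s-1}^{\rm reg}$ by taking preimages under truncation. We use only that $\mathcal H_s^{\rm reg}$ contains the whole fibre over each point of $\mathcal H_{s-1}^{\rm reg}$ where $H_s$ has maximal rank.

If $\mu\in X_s$, the blocks of the $M_k$ indexed by $E_{<s+1}$ commute. Identities (2), applied to these blocks, show that the $\Lambda_a$ with $|a|\le s$ span an inverse system $\mathcal D_s$ whose coordinates are the entries of the blocks. Its truncation is $\mathcal D_{s-1}$. Since $A_s(\mu)$ is invertible, induction on $s$ gives $\mathcal D_s\in\mathcal H_s^{\rm reg}$. Taking $s=t-1$ gives (R).

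### 4.3. Conventions

The text and examples of [MMS] allow three minor variants. None affects the proof.

- Unknowns $(M_k)_{a,b}$ with the same $a$ and the same $b+e_k$ may be identified. This only restricts $\mu$ to a subspace, and Steps 1–4 concern a single point.
- The rows (H2) may be deleted together with the columns that they set to zero. This lowers each rank by a constant and preserves the kernels.
- In the rows of degree $|b|+1$, rule (M2) may be imposed for only one pair $(b,k)$ with a given sum $b+e_k$, as in their Example 7.1. The two consequences of (M2) that we need still hold: the forms (H2) vanish on $\mu_a$, and $\Lambda(y^b)=v_b$ once the matrices commute.

## References

[AM] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

[BCSS] L. Blum, F. Cucker, M. Shub and S. Smale, *Complexity and Real Computation*, Springer, 1998.

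[EHM] J. Elias, R. Homs and B. Mourrain, Computing minimal Gorenstein covers, arXiv:1901.04165.

[HMS] J. D. Hauenstein, B. Mourrain and A. Szanto, On deflation and multiplicity structure, *J. Symbolic Comput.* 83 (2017), 228–253; arXiv:1601.00611.

[HS] J. D. Hauenstein and F. Sottile, Algorithm 921: alphaCertified: certifying solutions to polynomial systems, *ACM Trans. Math. Software* 38 (2012); arXiv:1011.1091.

[LZ] N. Li and L. Zhi, Verified error bounds for isolated singular solutions of polynomial systems, *SIAM J. Numer. Anal.* 52 (2014), 1623–1640.

[M97] B. Mourrain, Isolated points, duality and residues, *J. Pure Appl. Algebra* 117–118 (1997), 469–493.

[M99] B. Mourrain, A new criterion for normal form algorithms, *Proc. AAECC-13*, Lecture Notes in Comput. Sci. 1719, Springer, 1999, 430–443.

[MM] A. Mantzaflaris and B. Mourrain, Deflation and certified isolation of singular zeros of polynomial systems, *Proc. ISSAC 2011*, 249–256.

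[MMS] A. Mantzaflaris, B. Mourrain and A. Szanto, Punctual Hilbert scheme and certified approximate singularities, *Proc. ISSAC 2020*, 336–343; arXiv:2002.05991.

[MMS2] A. Mantzaflaris, B. Mourrain and A. Szanto, A certified iterative method for isolated singular roots, *J. Symbolic Comput.* 115 (2023); hal-03079910.

[RG] S. M. Rump and S. Graillat, Verified error bounds for multiple roots of systems of nonlinear equations, *Numer. Algorithms* 54 (2010), 359–377.
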